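\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Del}{\Delta_n}
\newcommand{\lec}{\lesssim}
\newcommand{\limq}{\stackrel{L^q}{\Longrightarrow}}
\newcommand{\sumt}{\sum_{i=1}^{[t/\Delta_n]}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
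\numberwithin{equation}{section}

\title[Power variations for SPDEs: a short proof]{A short proof of the limit theorems for power variations of parabolic stochastic PDEs in fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chong and Dalang found the limits of the normalized power variations, in the Sobolev spaces $H_r$, of the stochastic heat equation with a power $\ga$ of the Dirichlet Laplacian on $D\subseteq\R^d$. For $r<-d/2$ the limit is a Gaussian average, while for $-d/2\le r<\ga-d/2$ the norm of each increment concentrates. We give a short proof of both theorems. One averaging lemma reduces them to statements about a single increment. The concentration then follows from It\^o's formula and the orthogonality of the eigenfunctions, and no restriction estimates for eigenfunctions are needed. The proof works on every bounded open set $D$ and uses continuity of the noise coefficient in time only.
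\end{abstract}

\maketitle

\section{Introduction}

Fix a nonempty bounded open set $D\subseteq\R^d$ and a number $\ga>0$. This paper concerns the equation
\begin{equation}\label{SHE}
\begin{cases}
\frac{\partial u}{\partial t}(t,x)=-(-\Delta)^\ga u(t,x)+\si(t,x)\dot W(t,x), & t>0,\ x\in D,\\
u(t,x)=0, & t>0,\ x\in\partial D,\\
u(0,x)=0, & x\in D,
\end{cases}
\end{equation}
in which $\dot W$ is space-time white noise, $\si$ is a predictable random field and the power of the Dirichlet Laplacian is taken in the spectral sense. For $r<\ga-\frac d2$, the solution $u(t)=u(t,\cdot)$ belongs to the Sobolev space $H_r$ of Section~\ref{sec2}. Given mesh sizes $\Del\downarrow0$, Chong and Dalang \cite{CD} identified normalizations $\tau_n(r)$ under which the power variations
\begin{equation}\label{Vnp}
V^{n,r}_p(u,t):=\Del\sumt\biggl(\frac{\|u(i\Del)-u((i-1)\Del)\|_{H_r}}{\tau_n(r)}\biggr)^p
\end{equation}
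converge, and they computed the limits. The heat equation on an interval already shows the three cases that occur.

\begin{theoremA}[Chong and Dalang]\label{thmA}
Take $D=(0,\pi)$, $\ga=1$, $\si\equiv1$ and $p\in\N$. For $r<\frac12$, define $\tau_n(r)$ and $K(r,p)$ by
\[
\bigl(\tau_n(r)^2,\ K(r,p)\bigr):=
\begin{cases}
\bigl(\Del,\ 2^pB_p(x_1,\dots,x_p)\bigr) & \text{if } r<-\frac12,\\
\bigl(\Del\lvert\log\Del\rvert,\ 2^{-p}\bigr) & \text{if } r=-\frac12,\\
\bigl(\Del^{1/2-r},\ \Gamma(r+\frac12)^p(1-2r)^{-p}\bigr) & \text{if } -\frac12<r<\frac12,
\end{cases}
\]
where $x_\ell=\frac12(\ell-1)!\,\zeta(-2\ell r)$, $\zeta$ is Riemann's zeta function and $B_p$ is the $p$th complete Bell polynomial. Then $\sup_{t\le T}|V^{n,r}_{2p}(u,t)-K(r,p)t|\to0$ in $L^q(\Omega)$ for all $q,T>0$.
\end{theoremA}

Behind this example are the two main theorems of \cite{CD}, one for $r<-\frac d2$ and one for $-\frac d2\le r<\ga-\frac d2$. Our aim is to prove both by a short argument. They appear below as Theorems~\ref{LLN} and~\ref{LLN2}, with weaker hypotheses than in \cite{CD}.

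The hardest step in \cite{CD} is to show that for $r\ge-\frac d2$, the norm of one increment has negligible fluctuations. There, the stochastic integral is truncated in time, $\si$ is frozen, and $D$ is exhausted by small balls. The integrals over these balls of products of two eigenfunctions are then estimated with the restriction theorems of \cite{CHT,Hezari}, and the resulting double series is split into several ranges. We replace this step by Lemma~\ref{orth}, a variance bound that follows in a few lines from It\^o's formula and applies directly to a predictable $\si$. The second simplification is Lemma~\ref{average}, which passes from one increment to the whole sum in both regimes. It compares each increment with a random variable whose conditional law does not depend on $n$. This removes the need for a tightness criterion and for the continuity of Gaussian expectations in the covariance operator.

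Variations in time at a fixed point of space were studied earlier in \cite{BT,Chong,PT,Swanson}. Limit theorems for realized covariations of Hilbert space-valued solutions can be found in \cite{BSV1,BSV2,PS}. We know of no proof of Theorems~\ref{LLN} and~\ref{LLN2} other than that of \cite{CD}. From that paper we keep the idea of proving concentration increment by increment, and the computation of the mean from the local Weyl law. Splitting a variation functional into a martingale and a sum of conditional expectations is standard \cite{JP}. So is the use of the Burkholder--Davis--Gundy inequality on iterated integrals; see, for instance, \cite{CK}. The local Weyl law is classical \cite{Garding}, and the Appendix recalls its derivation from the heat kernel, which goes back to Kac \cite{Kac} (see also \cite{Friedlander} for rough domains). No result of \cite{CD} is used in the proofs.

Throughout, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, $[x]$ and $\lceil x\rceil$ are $x$ rounded down and up, and $|D|$ is the volume of $D$. The notation $A\lec B$ means $A\le CB$, where $C$ may depend on the data of the problem, on the order of a moment and on a time horizon, but not on $n$, on the index $k$ of an eigenvalue or on a point $y\in D$.

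\section{Definitions and results}\label{sec2}

Let $(\phi_k)_{k\in\N}$ be an orthonormal basis of $L^2(D)$ made of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\la_1\le\la_2\le\cdots$. For $r\in\R$, the Hilbert space $H_r$ consists of the series $h=\sum_k h_k\phi_k$ for which
\[
\|h\|_{H_r}^2:=\sum_{k=1}^\infty\la_k^rh_k^2<\infty .
\]
By Lemma~\ref{Weyl},
\begin{equation}\label{summable}
\zeta_D(z):=\sum_{k=1}^\infty\la_k^{-z}<\infty\qquad\text{for } z>\tfrac d2 .
\end{equation}

We work with a filtration $(\calf_t)_{t\ge0}$ satisfying the usual conditions. The noise $W$ is adapted, its restriction to $(t,\infty)\times D$ is independent of $\calf_t$, and stochastic integrals are those of Walsh \cite{Walsh}. Our standing assumptions on the predictable field $\si$ are
\begin{gather}
\sup_{(t,y)\in[0,T]\times D}\E[|\si(t,y)|^q]<\infty\quad\text{for all } q,T>0,\label{mom}\\
t\mapsto\si(t,y)\text{ is continuous in probability for each } y\in D.\label{cont}
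\end{gather}
As in \cite{CD}, the solution of \eqref{SHE} is
\begin{equation}\label{akt}
u(t):=\sum_{k=1}^\infty a_k(t)\phi_k,\qquad a_k(t):=\int_0^t\!\int_D\ee^{-\la_k^\ga(t-v)}\phi_k(y)\si(v,y)\,W(\dd v,\dd y).
\end{equation}
Since $\E[a_k(t)^2]\lec\la_k^{-\ga}$, this series converges in $L^2(\Omega;H_r)$ when $r<\ga-\frac d2$. For such $r$, put
\begin{equation}\label{tau}
\beta:=\frac{r+d/2}{\ga}<1,\qquad
\tau_n(r)^2:=\begin{cases}\Del & \text{if } \beta<0,\\ \Del\lvert\log\Del\rvert & \text{if } \beta=0,\\ \Del^{1-\beta} & \text{if } 0<\beta<1.\end{cases}
\end{equation}
Discarding finitely many $n$, we assume that $\Del\le1/\ee$. We write $X^n(t)\limq X(t)$ if $\sup_{t\le T}|X^n(t)-X(t)|\to0$ in $L^q(\Omega)$ for every $T>0$. A function $F$ on a normed space has \emph{polynomial growth} if $|F(h)|\lec1+\|h\|^p$ for some $p>0$.

Suppose first that $r<-\frac d2$. For a measurable function $w\ge0$ on $D$ with $\sum_k\la_k^r\int_D\phi_k^2w\,\dd y<\infty$, let $Q_r(w)$ be the nonnegative trace-class operator on $H_r$ whose matrix in the orthonormal basis $(\la_k^{-r/2}\phi_k)_{k\in\N}$ has the entries $(\la_k\la_\ell)^{r/2}\int_D\phi_k\phi_\ell w\,\dd y$. The centered Gaussian law $N_r(0,Q_r(w))$ on $H_r$ is then the law of $\sum_k\xi_k\phi_k$, where the $\xi_k$ are centered and jointly Gaussian with
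\begin{equation}\label{cov}
\E[\xi_k\xi_\ell]=\int_D\phi_k(y)\phi_\ell(y)w(y)\,\dd y .
\end{equation}
Let $\mu_{r,F}(w)$ denote the integral of $F$ with respect to this law. By \eqref{summable} and \eqref{mom}, for each $s$ the function $w=\si^2(s,\cdot)$ is almost surely admissible; where it is not, we use $w=0$. The resulting law depends predictably on $(s,\omega)$, by a monotone class argument, because the covariances \eqref{cov} do.

\begin{theorem}\label{LLN}
Let $D$ be a bounded open set, $\ga>0$ and $r<-\frac d2$, and assume \eqref{mom} and \eqref{cont}. If $F\colon H_r\to\R$ is continuous and has polynomial growth, then for all $q>0$,
\[
\Del\sumt F\biggl(\frac{u(i\Del)-u((i-1)\Del)}{\sqrt{\Del}}\biggr)\limq\int_0^t\mu_{r,F}\bigl(\si^2(s,\cdot)\bigr)\,\dd s .
\]
\end{theorem}

For even powers, the limit can be written with the complete Bell polynomials, which are defined by $\exp(\sum_{\ell\ge1}x_\ell z^\ell/\ell!)=1+\sum_{p\ge1}B_p(x_1,\dots,x_p)z^p/p!$.

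\begin{corollary}\label{cor1}
In the setting of Theorem~\ref{LLN}, let $x_\ell(s):=\frac12(\ell-1)!\tr[Q_r(\si^2(s,\cdot))^\ell]$. For all $p\in\N$ and $q>0$,
\[
V^{n,r}_{2p}(u,t)\limq2^p\int_0^tB_p(x_1(s),\dots,x_p(s))\,\dd s .
\]
If $\si$ is a constant, then $x_\ell(s)=\frac12(\ell-1)!\,\si^{2\ell}\zeta_D(-\ell r)$.
\end{corollary}

Theorem~\ref{LLN} and Corollary~\ref{cor1} are proved in Section~\ref{sec31}. In the remaining range of $r$, the relevant constant is
\begin{equation}\label{Kr}
K_r:=\frac{|D|}{\ga(4\pi)^{d/2}\Gamma(\frac d2)}\times\begin{cases}1 & \text{if } \beta=0,\\ \Gamma(\beta)/(1-\beta) & \text{if } 0<\beta<1.\end{cases}
\end{equation}

\begin{theorem}\label{LLN2}
Let $D$ be a bounded open set, $\ga>0$ and $-\frac d2\le r<\ga-\frac d2$, and assume \eqref{mom} and \eqref{cont}. If $f\colon[0,\infty)\to\R$ is continuous and has polynomial growth, then for all $q>0$,
\[
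\Del\sumt f\biggl(\frac{\|u(i\Del)-u((i-1)\Del)\|_{H_r}}{\tau_n(r)}\biggr)\limq\int_0^tf\Biggl(\sqrt{\frac{K_r}{|D|}\int_D\si^2(s,y)\,\dd y}\Biggr)\,\dd s .
\]
\end{theorem}

The proof is in Section~\ref{sec33}. Choosing $f(x)=x^p$ gives the limit of \eqref{Vnp} for every $p>0$. On $D=(0,\pi)$ with $\ga=1$, we have $\la_k=k^2$, $K_{-1/2}=\frac12$ and $K_r=\Gamma(r+\frac12)/(1-2r)$ for $|r|<\frac12$. Theorem~\ref{thmA} therefore follows from Corollary~\ref{cor1} and Theorem~\ref{LLN2}.

\begin{remark}
Theorems~\ref{LLN} and~\ref{LLN2} contain Theorems~2.4 and~2.8 of \cite{CD}. Those results assume in addition that $\si$ is continuous in probability in $(t,y)$ and that $D$ has the cone property. The second also requires $D$ to be connected with a piecewise smooth boundary.
\end{remark}

\section{Proofs}

We abbreviate $\tau_n:=\tau_n(r)$ and $\iint_a^b:=\int_a^b\int_D$, and we set $\si(v,y):=0$ for $v<0$. For a deterministic $g\in L^2([0,T]\times D)$ and $p\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities together with \eqref{mom} give
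\begin{equation}\label{BDG}
\biggl\|\iint_0^Tg\si\,\dd W\biggr\|_p^2\lec\iint_0^Tg(v,y)^2\|\si(v,y)\|_p^2\,\dd y\,\dd v\lec\|g\|_{L^2}^2,
\end{equation}
with constants that do not depend on $g$. By \eqref{akt},
\begin{equation}\label{incr}
a_k(t+\Del)-a_k(t)=\iint_0^{t+\Del}\psi^n_k(v-t)\phi_k(y)\si(v,y)\,W(\dd v,\dd y),
\end{equation}
where
\[
\psi_k^n(v):=\ee^{-\la_k^\ga(\Del-v)}\bone_{(0,\Del]}(v)-(1-\ee^{-\la_k^\ga\Del})\,\ee^{\la_k^\ga v}\bone_{(-\infty,0]}(v).
\]
Direct integration shows that for $\eps\ge0$,
\begin{equation}\label{psi}
\int_\R\psi_k^n(v)^2\,\dd v=\frac{1-\ee^{-\la_k^\ga\Del}}{\la_k^\ga}\le\Del,\qquad
\int_{-\infty}^{-\eps}\psi_k^n(v)^2\,\dd v\le\Del^2\la_k^\ga\ee^{-2\eps\la_k^\ga}.
\end{equation}
Define the normalized increment, the spectral weights and their spatial density by
\begin{equation}\label{weights}
\begin{gathered}
U_n(t):=\frac{u(t+\Del)-u(t)}{\tau_n},\\
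w_n(\la):=\frac{\la^{r-\ga}(1-\ee^{-\la^\ga\Del})}{\tau_n^2},\qquad \rho_n(y):=\sum_{k=1}^\infty w_n(\la_k)\phi_k(y)^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{size}
If $r<\ga-\frac d2$, then $\sup_n\sup_{t\le T}\E[\|U_n(t)\|_{H_r}^p]<\infty$ for all $p,T>0$.
\end{lemma}

\begin{proof}
For $p\ge2$, Minkowski's inequality and \eqref{BDG}--\eqref{psi} yield
\[
\E[\|U_n(t)\|_{H_r}^p]^{2/p}\le\tau_n^{-2}\sum_{k=1}^\infty\la_k^r\|a_k(t+\Del)-a_k(t)\|_p^2\lec\sum_{k=1}^\infty w_n(\la_k)=\int_D\rho_n(y)\,\dd y .
\]
This is at most $\zeta_D(-r)$ if $r<-\frac d2$, and it is bounded by Lemma~\ref{density} otherwise.
\end{proof}

Each theorem will be proved by fixing a time $s>0$ and studying the first increment that starts at or after $s$. Its starting time is
\[
t_n=t_n(s):=\Del\lceil s/\Del\rceil\in[s,s+\Del).
\]
For $0<\eps<s$, let
\begin{equation}\label{theta}
\theta_\eps(y):=\sup_{|v-s|\le\eps}\|\si(v,y)-\si(s,y)\|_2 .
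\end{equation}
By \eqref{mom} and \eqref{cont}, $\si(\cdot,y)$ is continuous in $L^2(\Omega)$ on $[0,\infty)$. Hence the functions $\theta_\eps$ are measurable and uniformly bounded, and $\theta_\eps(y)\to0$ as $\eps\to0$ for each $y\in D$.

\subsection{Proof of Theorem~\ref{LLN} and Corollary~\ref{cor1} ($r<-\frac d2$)}\label{sec31}

\begin{proof}[Proof of Theorem~\ref{LLN}]
We apply Lemma~\ref{average} below with $\calx=H_r$, $Y_n=U_n$ and $\nu_s=N_r(0,Q_r(\si^2(s,\cdot)))$. Its moment condition is Lemma~\ref{size}. It remains to find, for fixed $s>0$, random variables $G_n$ that have conditional law $\nu_s$ given $\calf_{t_n}$ and satisfy $U_n(t_n)-G_n\to0$ in probability. Set
\[
G_n:=\sum_{k=1}^\infty\xi_k^n\phi_k,\qquad \xi_k^n:=\frac1{\sqrt{\Del}}\iint_{t_n}^{t_n+\Del}\phi_k(y)\si(s,y)\,W(\dd v,\dd y).
\]
As $s\le t_n$, the field $\si(s,\cdot)$ is $\calf_{t_n}$-measurable. Given $\calf_{t_n}$, the $\xi^n_k$ are therefore centered and jointly Gaussian, with the covariances \eqref{cov} for $w=\si^2(s,\cdot)$. So $G_n$ has the required conditional law.

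With $\eta_k^n:=(a_k(t_n+\Del)-a_k(t_n))/\sqrt{\Del}$, we have
\begin{equation}\label{error}
\E[\|U_n(t_n)-G_n\|_{H_r}^2]=\sum_{k=1}^\infty\la_k^r\,\|\eta_k^n-\xi_k^n\|_2^2 .
\end{equation}
By \eqref{BDG}--\eqref{psi}, both $\|\eta^n_k\|_2$ and $\|\xi_k^n\|_2$ are bounded uniformly in $k$ and $n$. Now fix $k$. In \eqref{incr}, replace first $\psi_k^n$ by $\bone_{(0,\Del]}$ and then $\si(v,y)$ by $\si(s,y)$. For $2\Del<s$, the It\^o isometry gives
\[
\|\eta_k^n-\xi_k^n\|_2^2\lec\frac1{\Del}\int_\R\bigl(\psi_k^n-\bone_{(0,\Del]}\bigr)^2\,\dd v+\int_D\phi_k(y)^2\theta_{2\Del}(y)^2\,\dd y .
\]
The first term is at most $\la_k^\ga\Del+\la_k^{2\ga}\Del^2$, and the second tends to $0$ by dominated convergence. Since $\sum_k\la_k^r<\infty$, the series \eqref{error} tends to $0$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $G$ be a centered Gaussian vector in $H_r$ whose covariance operator $Q$ has eigenvalues $(q_j)$. For small $|z|$,
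\[
\E\bigl[\ee^{z\|G\|_{H_r}^2/2}\bigr]=\prod_j(1-zq_j)^{-1/2}=\exp\Biggl(\sum_{\ell=1}^\infty\frac{\tr[Q^\ell]}{2\ell}z^\ell\Biggr).
\]
Comparing coefficients gives $\E[\|G\|_{H_r}^{2p}]=2^pB_p(x_1,\dots,x_p)$ with $x_\ell=\frac12(\ell-1)!\tr[Q^\ell]$. Apply Theorem~\ref{LLN} to $F(h)=\|h\|_{H_r}^{2p}$. For constant $\si$, the operator $Q_r(\si^2)$ is diagonal with entries $\si^2\la_k^r$.
\end{proof}

\subsection{The averaging lemma used for both theorems, and its proof}

\begin{lemma}\label{average}
Let $\calx$ be a separable Hilbert space and $(\nu_s)_{s>0}$ an adapted, jointly measurable family of random probability measures on $\calx$. For $n\in\N$ and $t\ge0$, let $Y_n(t)$ be an $\calf_{t+\Del}$-measurable random element of $\calx$, with
\[
\sup_n\sup_{t\le T}\E[\|Y_n(t)\|^p]<\infty\qquad\text{for all } p,T>0.
\]
Suppose that for each $s>0$ there are random elements $G_n$ of $\calx$ such that, with $t_n=t_n(s)$,
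\begin{enumerate}
\item[(a)] the conditional law of $G_n$ given $\calf_{t_n}$ is $\nu_s$;
\item[(b)] $Y_n(t_n)-G_n\to0$ in probability.
\end{enumerate}
Then, for every continuous $F\colon\calx\to\R$ of polynomial growth and every $q>0$,
\begin{equation}\label{avg}
\Del\sumt F\bigl(Y_n((i-1)\Del)\bigr)\limq\int_0^t\nu_s(F)\,\dd s,\qquad\text{where } \nu_s(F):=\int_\calx F\,\dd\nu_s .
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$ and $s\in(0,T]$. By (a), all the $G_n$ have the same law; let $G$ have this law. By (b) and Slutsky's theorem \cite[Theorem~3.1]{Billingsley}, $(Y_n(t_n),G_n)$ converges in distribution to $(G,G)$. This has two consequences. First, by Fatou's lemma, each moment of $\|G\|$ is bounded uniformly in $s\le T$, and by Jensen's inequality so is each moment of $|\nu_s(F)|$. Second, $F(Y_n(t_n))-F(G_n)\to0$ in probability by the continuous mapping theorem, and hence in $L^1(\Omega)$ by the moment bounds. Put $c_n(t):=\E[F(Y_n(t))\mid\calf_t]$. Using (a) again, we get
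\begin{equation}\label{onestep}
\|c_n(t_n(s))-\nu_s(F)\|_1\le\|F(Y_n(t_n))-F(G_n)\|_1\to0,
\end{equation}
and the left-hand side is bounded uniformly in $n$ and $s\le T$.

For $m\ge1$, the left-hand side of \eqref{avg} at a time $t$ with $[t/\Del]=m$ equals
\[
M^n_m+\Del c_n(0)+\int_0^{(m-1)\Del}c_n(t_n(s))\,\dd s,\qquad M^n_m:=\Del\sum_{j=0}^{m-1}\bigl\{F(Y_n(j\Del))-c_n(j\Del)\bigr\}.
\]
Let $R_n$ be the supremum over $t\le T$ of the absolute difference between the two sides of \eqref{avg}. The part of $[0,t]$ not covered by the last integral has length at most $2\Del$, so by the Cauchy--Schwarz inequality,
\begin{align*}
R_n\le{}&\max_{m\le T/\Del}|M^n_m|+\Del|c_n(0)|+\int_0^T|c_n(t_n(s))-\nu_s(F)|\,\dd s\\
&+\biggl(2\Del\int_0^T\nu_s(F)^2\,\dd s\biggr)^{1/2}.
\end{align*}
The sequence $(M^n_m)_m$ is an $(\calf_{m\Del})_m$-martingale whose increments have $L^2$-norm $O(\Del)$. By Doob's inequality, the first term has expectation $O(\sqrt{\Del})$. The same bound holds for the second and fourth terms. The expectation of the third tends to $0$ by \eqref{onestep} and dominated convergence. Thus $R_n\to0$ in $L^1(\Omega)$. Finally,
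\[
R_n\le\Del\sum_{i=1}^{[T/\Del]}|F(Y_n((i-1)\Del))|+\int_0^T|\nu_s(F)|\,\dd s
\]
is bounded in every $L^p(\Omega)$, so $R_n\to0$ in every $L^q(\Omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{LLN2} ($-\frac d2\le r<\ga-\frac d2$)}\label{sec33}

\begin{proof}[Proof of Theorem~\ref{LLN2}]
Let
\[
G(s):=\biggl(\frac{K_r}{|D|}\int_D\si^2(s,y)\,\dd y\biggr)^{1/2}.
\]
We apply Lemma~\ref{average} with $\calx=\R$, $Y_n(t)=\|U_n(t)\|_{H_r}$ and $F(x)=f(|x|)$, taking for $\nu_s$ the point mass at $G(s)$ and setting $G_n=G(s)$. The moment condition is Lemma~\ref{size}, and (a) holds because $G(s)$ is $\calf_s$-measurable. Since $|x-x'|^2\le|x^2-x'^2|$ for $x,x'\ge0$, condition (b) will follow once we show, for fixed $s>0$, that
\begin{equation}\label{concentration}
\|U_n(t_n)\|_{H_r}^2\to G(s)^2\qquad\text{in } L^1(\Omega).
\end{equation}

On $\R\times D$, define
\[
g_k^n(v,y):=\tau_n^{-1}\la_k^{r/2}\psi_k^n(v-t_n)\phi_k(y),\qquad \pi_n(v,y):=\sum_{k=1}^\infty g_k^n(v,y)^2 .
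\]
These functions vanish for $v>t_n+\Del$, and in particular for $v>T:=s+1$. By \eqref{incr} and \eqref{psi},
\begin{gather*}
\|U_n(t_n)\|_{H_r}^2=\sum_{k=1}^\infty\biggl(\iint_0^Tg_k^n\si\,\dd W\biggr)^2,\\
\|g_k^n\|_{L^2(\R\times D)}^2=w_n(\la_k),\qquad\int_\R\pi_n(v,y)\,\dd v=\rho_n(y).
\end{gather*}
Therefore $\|U_n(t_n)\|_{H_r}^2-G(s)^2=J_{n,1}+J_{n,2}+J_{n,3}$, where
\begin{align*}
J_{n,1}&:=\sum_{k=1}^\infty\biggl\{\biggl(\iint_0^Tg_k^n\si\,\dd W\biggr)^2-\iint_0^T(g_k^n\si)^2\,\dd y\,\dd v\biggr\},\\
J_{n,2}&:=\iint_{-\infty}^T\pi_n(v,y)\bigl(\si^2(v,y)-\si^2(s,y)\bigr)\,\dd y\,\dd v,\\
J_{n,3}&:=\int_D\biggl(\rho_n(y)-\frac{K_r}{|D|}\biggr)\si^2(s,y)\,\dd y .
\end{align*}

For fixed $n$, the $g_k^n$ are pairwise orthogonal in $L^2([0,T]\times D)$, because the $\phi_k$ are orthogonal in $L^2(D)$. Lemma~\ref{orth} below gives
\begin{equation}\label{J1}
\E[J_{n,1}^2]\lec\sum_{k=1}^\infty w_n(\la_k)^2 .
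\end{equation}
From $1-\ee^{-x}\le x$ we get $w_n(\la)\le\la^r\Del/\tau_n^2\to0$ for each $\la$. From $1-\ee^{-x}\le x^{1-\beta}$ and $\tau_n^2\ge\Del^{1-\beta}$ we get $w_n(\la)\le\la^{-d/2}$. As $\sum_k\la_k^{-d}<\infty$, the right-hand side of \eqref{J1} tends to $0$ by dominated convergence.

For $J_{n,2}$, let $2\Del\le\eps<s$. Then $\pi_n(v,y)=0$ for $v>s+\eps$. For $|v-s|\le\eps$, we have $\|\si^2(v,y)-\si^2(s,y)\|_1\lec\theta_\eps(y)$ by the Cauchy--Schwarz inequality. For $v<s-\eps$, we have $v-t_n<-\eps$, so \eqref{mom} and the second bound in \eqref{psi} apply. Hence
\[
\E[|J_{n,2}|]\lec\int_D\rho_n(y)\theta_\eps(y)\,\dd y+\frac{\Del^2}{\tau_n^2}\sum_{k=1}^\infty\la_k^{r+\ga}\ee^{-2\eps\la_k^\ga}.
\]
The series converges by \eqref{summable}, and $\rho_n\lec1$ by Lemma~\ref{density}. So $\limsup_n\E[|J_{n,2}|]\lec\int_D\theta_\eps(y)\,\dd y$, with a constant independent of $\eps$. This tends to $0$ as $\eps\to0$.

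Lastly, Lemma~\ref{density} says that $\rho_n\to K_r/|D|$ boundedly and pointwise on $D$. By \eqref{mom}, it follows that $\E[|J_{n,3}|]\to0$. This proves \eqref{concentration}.
\end{proof}

\subsection{The variance bound used for Theorem~\ref{LLN2}, and its proof}

\begin{lemma}\label{orth}
Let $g_1,g_2,\dots$ be deterministic, pairwise orthogonal elements of $L^2([0,T]\times D)$ with $\sum_k\|g_k\|_{L^2}^2<\infty$, and let $X_k(v):=\iint_0^vg_k\si\,\dd W$. Then
\[
\E\Biggl[\Biggl(\sum_{k=1}^\infty\biggl\{X_k(T)^2-\iint_0^T(g_k\si)^2\,\dd y\,\dd v\biggr\}\Biggr)^2\Biggr]\le C\sum_{k=1}^\infty\|g_k\|_{L^2}^4,
\]
where $C$ depends only on $\sup_{[0,T]\times D}\|\si(v,y)\|_4$.
\end{lemma}

\begin{proof}
By \eqref{BDG}, the series on the left converges absolutely almost surely. By Fatou's lemma, we may thus assume that only finitely many $g_k$ are nonzero. It\^o's formula for the continuous martingales $X_k$ shows that the sum equals
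\[
2\iint_0^TZ(v,y)\si(v,y)\,W(\dd v,\dd y),\qquad\text{where } Z(v,y):=\sum_kg_k(v,y)X_k(v).
\]
For fixed $(v,y)$, the random variable $Z(v,y)$ is itself of the form $\iint_0^Tg\si\,\dd W$, with the deterministic function $g=\bone_{[0,v]\times D}\sum_kg_k(v,y)\,g_k$. We apply \eqref{BDG}, drop the indicator and then use orthogonality:
\[
\|Z(v,y)\|_4^2\lec\Bigl\|\sum_kg_k(v,y)\,g_k\Bigr\|_{L^2}^2=\sum_kg_k(v,y)^2\|g_k\|_{L^2}^2 .
\]
By the It\^o isometry and the Cauchy--Schwarz inequality, the second moment of the sum is at most
\[
4\iint_0^T\|Z(v,y)\|_4^2\,\|\si(v,y)\|_4^2\,\dd y\,\dd v\lec\sum_k\|g_k\|_{L^2}^4 .\qedhere
\]
\end{proof}

\subsection{Comparison of the two regimes}

\begin{remark}
For $\si\equiv1$, the $X_k(T)$ in Lemma~\ref{orth} are independent Gaussian variables, and the left-hand side equals $2\sum_k\|g_k\|_{L^2}^4$. The bound is thus sharp up to its constant, and it locates the phase transition. The weights $w_n(\la_k)$ have a bounded sum in both regimes. If $r<-\frac d2$, they converge to $\la_k^r$, so the low frequencies keep their share of the norm and the variance of $\|U_n(t_n)\|_{H_r}^2$ tends to $2\zeta_D(-2r)>0$. If $r\ge-\frac d2$, the weights tend to $0$ in $\ell^2$, and so does the variance in $\R$.
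\end{remark}

\begin{remark}
When $\si$ is frozen in time, the conditional variance of $\|U_n\|_{H_r}^2$ is a double series in the squares of $\int_D\phi_k\phi_\ell\si^2\,\dd y$. The regularity of $\partial D$ enters \cite[Lemma~3.13]{CD} through bounds on individual off-diagonal terms. Lemma~\ref{orth} sums all the terms at once by orthogonality, which is why the shape of $D$ plays no role here.
\end{remark}

\appendix
\section{Spectral estimates}

The two lemmas below are deterministic. We use the following textbook facts.
\begin{itemize}
\item \emph{Heat kernels} \cite[Sections~2.1 and~5.2]{Davies}. The Dirichlet heat kernel $p_D$ of a bounded open set $D$ satisfies $p_D(t;y,y)=\sum_k\ee^{-\la_kt}\phi_k(y)^2$ for $t>0$ and $y\in D$. If $D'\subseteq D$ is open and $y\in D'$, then $p_{D'}(t;y,y)\le p_D(t;y,y)\le(4\pi t)^{-d/2}$.
\item \emph{Karamata's theorem} \cite[Theorem~1.7.1]{BGT}. If $\alpha,c>0$ and a measure $m$ on $[0,\infty)$ satisfies $\int\ee^{-t\la}\,m(\dd\la)\sim ct^{-\alpha}$ as $t\downarrow0$, then $m([0,\la])\sim c\la^\alpha/\Gamma(1+\alpha)$ as $\la\to\infty$.
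\end{itemize}

\begin{lemma}[Local Weyl law]\label{Weyl}
Let $S(\la,y):=\sum_{k:\,\la_k\le\la}\phi_k(y)^2$. Then $S(\la,y)\lec\la^{d/2}$ uniformly in $\la>0$ and $y\in D$, and for each $y\in D$,
\[
\lim_{\la\to\infty}\la^{-d/2}S(\la,y)=c_d:=\frac1{(4\pi)^{d/2}\Gamma(1+\frac d2)} .
\]
Moreover, \eqref{summable} holds.
\end{lemma}

\begin{proof}
We have $S(\la,y)\le\ee\,p_D(1/\la;y,y)\le\ee\,(\la/4\pi)^{d/2}$. Integrating over $D$ at $\la=\la_k$ gives $k\lec\la_k^{d/2}$, which implies \eqref{summable}. Given $y\in D$, choose a cube $D'=y+(-a,a)^d\subseteq D$. By the method of images,
\[
1\ge(4\pi t)^{d/2}p_D(t;y,y)\ge(4\pi t)^{d/2}p_{D'}(t;y,y)=\Biggl(\sum_{j\in\mathbb Z}(-1)^j\ee^{-j^2a^2/t}\Biggr)^d\to1
\]
as $t\downarrow0$. Karamata's theorem now gives the limit.
\end{proof}

The limit in the next lemma was found in \cite[Lemma~A.2]{CD}. The proof given here treats the cases $\beta=0$ and $\beta>0$ together.

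\begin{lemma}\label{density}
Let $-\frac d2\le r<\ga-\frac d2$. The functions $\rho_n$ in \eqref{weights} are bounded uniformly in $n$ and $y$, and $\rho_n(y)\to K_r/|D|$ for each $y\in D$.
\end{lemma}

\begin{proof}
Consider the measures $m_n(\dd\la):=w_n(\la)\la^{d/2-1}\,\dd\la$ on $[\la_1,\infty)$. The substitution $x=\la^\ga\Del$ shows that their total masses satisfy
\[
|m_n|=\frac{\Del^{1-\beta}}{\ga\tau_n^2}\int_{\la_1^\ga\Del}^\infty x^{\beta-2}(1-\ee^{-x})\,\dd x\to\frac1\ga\times\begin{cases}1 & \text{if } \beta=0,\\ \Gamma(\beta)/(1-\beta) & \text{if } 0<\beta<1.\end{cases}
\]
Indeed, the integral is asymptotic to $\lvert\log\Del\rvert$ in the first case, and in the second its limit is found by an integration by parts. In view of \eqref{Kr}, this means that $\frac d2c_d|m_n|\to K_r/|D|$. Also, $m_n([\la_1,L])\to0$ for each fixed $L$, because $w_n(\la)\le\la^r\Del/\tau_n^2$.

By Lemma~\ref{Weyl}, for $\la\ge\la_1$ we can write
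\[
S(\la,y)=c_d\bigl(\la^{d/2}-\la_1^{d/2}\bigr)+\la^{d/2}R(\la,y),
\]
where $R$ is bounded and $R(\la,y)\to0$ as $\la\to\infty$ for each $y$. The inequality $x\ee^{-x}\le1-\ee^{-x}$ gives $\la|w_n'(\la)|\le(|r-\ga|+\ga)\,w_n(\la)$. Since $\beta<1$, we also have $\la^{d/2}w_n(\la)\to0$ as $\la\to\infty$. We may therefore write $w_n(\la_k)=-\int_{\la_k}^\infty w_n'(\la)\,\dd\la$, use Fubini's theorem, and integrate the main term by parts:
\[
\rho_n(y)=-\int_{\la_1}^\infty w_n'(\la)S(\la,y)\,\dd\la=\frac d2c_d|m_n|-\int_{\la_1}^\infty w_n'(\la)\la^{d/2}R(\la,y)\,\dd\la .
\]
For any $L>\la_1$, the last integral is bounded in absolute value by a constant times
\[
\int_{\la_1}^\infty|R(\la,y)|\,m_n(\dd\la)\lec m_n([\la_1,L])+\sup_{\la>L}|R(\la,y)| ,
\]
where the constants do not depend on $L$. This gives the uniform bound on $\rho_n$. Letting first $n\to\infty$ and then $L\to\infty$ gives the limit.
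\end{proof}

\end{document}
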